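\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{List Size and the Sample Complexity of List Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A list learner predicts $\ell$ labels for each point and is correct if the true label is among them. We determine how its worst-case sample complexity depends on $\ell$. Let $d$ and $k$ be the $\ell$-DS dimension and the $\ell$-Natarajan dimension of the class. In the realizable setting the answer is $\Theta((d+\log(1/\delta))/\eps)$. In the agnostic setting it is
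\[
\widetilde\Theta\left(\frac d\eps+\frac{\min\{d,\ell k\}+\log(1/\delta)}{\eps^2}\right).
\]
Neither the constants nor the hidden logarithms depend on $\ell$, and our learners are deterministic. Earlier upper bounds lose polynomial factors in $\ell$. The main tool is an analogue for lists of Pajor's inequality on shattered sets, in which sets are counted by the dimensions of certain vector spaces.
\end{abstract}

\section{Introduction}

A basic goal of learning theory is to express the number of examples that a task requires in terms of combinatorial parameters. When there are many labels, it is natural to let the learner answer with a short list. This can make an impossible task easy. For example, the class of all functions from an infinite set to $\{1,2\}$ is not learnable, yet the list $\{1,2\}$ is always correct.

Charikar and Pabbaraju~\cite{CP} proved that a class is learnable with lists of size $\ell$ exactly when its $\ell$-DS dimension $d$ is finite. This extends the case $\ell=1$, due to Daniely and Shalev-Shwartz~\cite{DS} and Brukhim et al.~\cite{BCDMY}. Hanneke, Meng, Moran and Shaeiri~\cite{HMMS} improved the sample bounds using polynomial interpolation. Pabbaraju~\cite{Pab} then bounded the density of the one-inclusion hypergraph by $d$ and obtained the optimal dependence on $d$ for each fixed $\ell$.

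These works leave open the dependence on the list size. One source of loss is voting. To be sure that a label is among the $\ell$ most popular labels in a collection of lists, we need it to appear in more than an $\ell/(\ell+1)$ fraction of them. So each voter has to be about $\ell$ times more accurate than when $\ell=1$.

We show that this loss can be avoided. Measured against the $\ell$-DS dimension, the list size costs nothing, in both the realizable and the agnostic setting. Measured against the $\ell$-Natarajan dimension, it costs exactly one factor of $\ell$ in the $1/\eps^2$ term. Our bounds are tight up to absolute constants in the realizable setting. In the agnostic setting a polylogarithmic gap remains, which does not involve $\ell$.

The realizable bound is a short deduction from Pabbaraju's theorem. The agnostic bound needs two new ingredients. The first is a potential function, defined by linear algebra, whose values on the restrictions of a class to the possible labels of a point sum to at most $\ell$ times its value on the class. The second is a prediction rule that shrinks lists gradually toward size $\ell$. Later steps are more expensive to describe but have less at stake, and the two effects cancel.

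Section~\ref{sec:results} contains the formal statements. We construct the potential in Section~\ref{sec:potential}, prove the upper bounds in Sections~\ref{sec:real} and~\ref{sec:agn}, and prove the lower bounds in Section~\ref{sec:lower}.

\subsection{Preliminaries}

Let $H\subseteq Y^X$ be a nonempty class and let $\ell\ge1$. We take $X$ and $Y$ countable to avoid questions of measurability, and we identify the labels with distinct real numbers.

We start with the combinatorial notions. For $V\subseteq Y^n$ and $S\subseteq[n]$, let $V|_S$ be the projection of $V$ to $S$. Let $V_{i,a}=\{v\in V:v_i=a\}$. A \emph{line} of $V$ in direction $i$ is a class of the equivalence relation ``agree outside coordinate $i$'' on $V$.

\begin{defn}
An {\bf $\ell$-pseudo-cube} on $S$ is a finite nonempty subset of $Y^S$ all of whose lines have more than $\ell$ elements. An {\bf $\ell$-box} on $S$ is a product $\prod_{i\in S}A_i$ with $|A_i|=\ell+1$ for all $i$. The {\bf $\ell$-DS dimension} of a class is the largest size of a set $S$ such that its projection to $S$ contains an $\ell$-pseudo-cube. The {\bf $\ell$-Natarajan dimension} is defined in the same way with $\ell$-boxes.
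\end{defn}

\noindent
Boxes are pseudo-cubes, so the second dimension is at most the first. Neither increases when we restrict $H$ to a sequence of points, with or without repetitions.

We turn to learning. A \emph{list function} $g$ assigns to each $x\in X$ a set of at most $\ell$ labels. Given a distribution on $X\times Y$, write
\[
\err(g)=\Pr[y\notin g(x)],\qquad \opt=\inf_{h\in H}\Pr[y\ne h(x)].
\]
The distribution is \emph{realizable} if $\opt=0$. A multiset of examples is \emph{consistent} if some $h\in H$ agrees with all of them. A finite sample from a realizable distribution is consistent almost surely.

\begin{defn}
For $1\le k\le d$, let $m^{\rm agn}_\ell(d,k;\eps,\delta)$ be the least $n$ with the following property. Every class of $\ell$-DS dimension at most $d$ and $\ell$-Natarajan dimension at most $k$ has a learner which, from $n$ independent examples of any distribution, outputs a list function $g$ with $\err(g)\le\opt+\eps$ with probability at least $1-\delta$. Define $m^{\rm real}_\ell$ likewise for realizable distributions.
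\end{defn}

Throughout, $0<\eps\le1/16$ and $0<\delta\le1/8$, and all implicit constants are absolute. We need the following form of Pabbaraju's theorem. Appendix~\ref{app} recalls its proof.

\begin{lemma}[\cite{Pab}, building on~\cite{HMMS,CP}]\label{lem:loo}
Suppose $H$ has $\ell$-DS dimension at most $d$. One can assign a list function $g_T$ to each finite multiset $T$ of examples so that, for every consistent multiset $T=\{z_1,\dots,z_n\}$ with $z_i=(x_i,y_i)$,
\[
|\{i: y_i\notin g_{T-z_i}(x_i)\}|\le d.
\]
\end{lemma}

\section{Our Results}\label{sec:results}

We state the two sample complexity bounds and then the inequality behind the second one. All upper bounds are attained by deterministic learners. All lower bounds hold for randomized learners.

\subsection{Realizable List Learning}

\begin{theorem}\label{thm:real}
For all $\ell\ge1$ and $1\le k\le d$,
\[
m^{\rm real}_\ell(d,k;\eps,\delta)=\Theta\left(\frac{d+\log(1/\delta)}{\eps}\right).
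\]
\end{theorem}

The upper bound in~\cite{Pab} is larger by a factor of $\ell$. It relies on the method of Aden-Ali, Cherapanamjeri, Shetty and Zhivotovskiy~\cite{ACSZ}, which controls the average error of predictors trained on prefixes of the sample, followed by a vote. We keep their idea of exposing the sample in both directions. We apply it to blocks of examples, which leaves so few predictors that we can afford to select one. Lower bounds for lists from pseudo-cubes with long lines also appear in the work of Li, Han, Jiang and Gao~\cite{LHJG}, and we claim no novelty for this half of the theorem.

\subsection{Agnostic List Learning}

\begin{theorem}\label{thm:agn}
Let $\ell\ge1$ and $1\le k\le d$. Put $\kappa=\min\{d,\ell k\}$ and $\Lambda=\ln\frac{d+\ln(1/\delta)}{\eps}$. Then
\[
\Omega\left(\frac d\eps+\frac{\kappa+\log(1/\delta)}{\eps^2}\right)
\ \le\ m^{\rm agn}_\ell(d,k;\eps,\delta)\ \le\
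O\left(\frac{d\Lambda^2}\eps+\frac{\kappa\Lambda^4+\log(1/\delta)}{\eps^2}\right).
\]
\end{theorem}

In particular, $\widetilde O((d+\log(1/\delta))/\eps^2)$ examples suffice, however long the lists are. For $\ell=1$, Cohen et al.~\cite{CEH} discovered that the Natarajan dimension governs the $1/\eps^2$ term, and \cite{Pab} made the $1/\eps$ term nearly linear in $d$. To our knowledge, the previous bounds for general $\ell$~\cite{CP,HMMS,Pab} all carry additional polynomial factors in $\ell$. Theorem~\ref{thm:agn} shows that the right coefficient of $1/\eps^2$ is $\min\{d,\ell k\}$.

\subsection{A Shattering Inequality for Lists}

Let $s(V)$ be the number of sets shattered by $V\subseteq\{0,1\}^n$. Pajor's inequality $|V|\le s(V)$ follows from the recursion $s(V_{i,0})+s(V_{i,1})\le s(V)$~\cite{Pajor}. Alon, Hanneke, Holzman and Moran~\cite{AHHM} used this recursion to predict labels sequentially. We prove the following analogue for lists. The sets $M_i$ in it are called \emph{menus}. Elements of $V$ may take values outside the menus.

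\begin{theorem}\label{thm:potential}
Let $V\subseteq Y^n$ be nonempty, with $\ell$-DS dimension at most $d$ and $\ell$-Natarajan dimension at most $k$. Let $p\ge1$ be an integer and let $M_1,\dots,M_n\subseteq Y$ have size at most $\ell p$. There is a monotone function $\Phi$ on the subsets of $V$ such that
\begin{enumerate}
\item $\Phi(\emptyset)=0$, and $\Phi(U)\ge1$ for $U\ne\emptyset$;
\item $\sum_{a\in M_i}\Phi(U_{i,a})\le\ell\,\Phi(U)$ for all $U\subseteq V$ and $i\in[n]$;
\item $\ln\Phi(V)\le 2\min\{d,\ell k\}\ln(6np)$.
\end{enumerate}
\end{theorem}

\section{A Potential from Dimension Counting}\label{sec:potential}

The natural potential is the number of boxes in the projections of $U$. It gives the bound with $\ell k$, since a box is described by $\ell+1$ labels in each coordinate. To obtain the bound with $d$, we count linearly independent witnesses to shattering.

For $S\subseteq[n]$, let $W_S(U)$ be the space of functions $w:Y^S\to\R$ that are supported on $U|_S\cap\prod_{i\in S}M_i$ and satisfy
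\begin{equation}\label{eq:moments}
\sum_{u\in\lambda}w(u)\,u_i^{\,j}=0
\end{equation}
for every $i\in S$, every line $\lambda$ of $Y^S$ in direction $i$, and every $0\le j<\ell$. Here $0^0=1$. Note that $W_\emptyset(U)=\R$ if $U$ is nonempty, and that $W_S(U')\subseteq W_S(U)$ if $U'\subseteq U$.

\begin{lemma}\label{lem:W}
The following hold for every $U\subseteq V$.
\begin{enumerate}
\item If $W_S(U)\ne0$, then $U|_S$ contains an $\ell$-pseudo-cube.
\item If $i\notin S$, then
$\sum_{a\in M_i}\dim W_S(U_{i,a})\le\ell\dim W_S(U)+\dim W_{S\cup\{i\}}(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first item, take a nonzero $w\in W_S(U)$. Vandermonde matrices are invertible, so by~\eqref{eq:moments} every line that meets the support of $w$ meets it in more than $\ell$ points. Hence the support is an $\ell$-pseudo-cube.

For the second item, consider the linear map
\[
\bigoplus_{a\in M_i}W_S(U_{i,a})\longrightarrow W_S(U)^{\ell},\qquad
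(w_a)_a\longmapsto\Big(\sum_a a^jw_a\Big)_{0\le j<\ell}.
\]
Given $(w_a)_a$ in its kernel, define $w$ on $Y^{S\cup\{i\}}$ by $w(u,a)=w_a(u)$ for $a\in M_i$ and by zero otherwise. This function has the support required for $W_{S\cup\{i\}}(U)$. It satisfies~\eqref{eq:moments} in the directions of $S$ because each $w_a$ does. It satisfies~\eqref{eq:moments} in direction $i$ because $(w_a)_a$ is in the kernel. So the kernel embeds in $W_{S\cup\{i\}}(U)$, and the inequality follows by rank and nullity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:potential}]
We give two potentials and use the one that is smaller at $V$. The first is
\[
\Phi(U)=\sum_{S\subseteq[n]}\ell^{-|S|}\dim W_S(U).
\]
It is monotone and satisfies the first item. Coordinate $i$ is constant on $U_{i,a}$, so Lemma~\ref{lem:W} gives $W_S(U_{i,a})=0$ whenever $i\in S$. The same lemma then gives
\[
\sum_{a\in M_i}\Phi(U_{i,a})\le\sum_{S\not\ni i}\ell^{-|S|}\big(\ell\dim W_S(U)+\dim W_{S\cup\{i\}}(U)\big)=\ell\,\Phi(U).
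\]
Only sets with $|S|\le d$ contribute to $\Phi(V)$, and $\dim W_S(V)\le(\ell p)^{|S|}$. The powers of $\ell$ cancel, so
\[
\Phi(V)\le\sum_{s\le d}\binom ns p^s\le(1+np)^d.
\]

The second potential $\Psi(U)$ counts the pairs consisting of a set $S$ and an $\ell$-box inside $U|_S\cap\prod_{i\in S}M_i$. We include $S=\emptyset$ when $U$ is nonempty. Again it is monotone and satisfies the first item. No box counted by $\Psi(U_{i,a})$ uses coordinate $i$. Suppose a box is counted for exactly $r\ge1$ labels $a\in M_i$. Then it is counted by $\Psi(U)$, and so are its $\binom r{\ell+1}$ extensions to coordinate $i$. As $r\le\ell+\binom r{\ell+1}$, the second item follows. Finally $\binom{\ell p}{\ell+1}\le(ep)^{\ell+1}$, so
\[
\Psi(V)\le\big(1+n(ep)^{\ell+1}\big)^k\le(6np)^{2\ell k}.\qedhere
\]
\end{proof}

\section{Realizable Learning Without Voting}\label{sec:real}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:real}]
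Let $b=\lceil6/\eps\rceil$, $N=\lceil\log_2(4/\delta)\rceil$ and $t_j=(16d+j)b$. Draw examples $z_1,\dots,z_{t_N}$. For $j\in[N]$, let $g_j$ be the list function that Lemma~\ref{lem:loo} assigns to the first $t_{j-1}$ examples. Block $j$ consists of the next $b$ examples. Let $A_j$ be the event that $g_j$ errs somewhere in block $j$. Let $B_j$ be the event that $\err(g_j)>\eps/2$ and $A_j$ does not occur.

First expose the sample backward. Condition on the multiset of the first $t_j$ examples and on the sequence of later ones. This determines $A_{j'}$ for all $j'>j$, and leaves the first $t_j$ examples in uniformly random order. For a position $s$ in block $j$, condition further on the multiset $\{z_1,\dots,z_{t_{j-1}},z_s\}$. Then $z_s$ is a uniform element of it, so $g_j$ errs on $z_s$ with probability at most $d/(t_{j-1}+1)$. Summing over the block, $A_j$ has conditional probability at most $bd/(16db)=1/16$. Hence for every $J\subseteq[N]$,
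\[
\Pr\Big[\bigcap_{j\in J}A_j\Big]\le16^{-|J|}.
\]

Now expose the sample forward. The first $t_{j-1}$ examples determine $g_j$ and all $B_{j'}$ with $j'<j$. Given them, $B_j$ has probability at most $(1-\eps/2)^b\le e^{-3}<1/16$. So the same bound holds for intersections of the $B_j$.

If every $g_j$ has error above $\eps/2$, then at least half of the $A_j$ occur or at least half of the $B_j$ occur. This has probability at most $2\cdot2^N\cdot16^{-N/2}\le\delta/2$.

To finish, draw $v=\lceil32\ln(2N/\delta)/\eps\rceil$ fresh examples and output the $g_j$ that errs least on them. By the Chernoff bound, except with probability $Ne^{-v\eps/32}\le\delta/2$, each $g_j$ of error at most $\eps/2$ has empirical error below $3\eps/4$, and each $g_j$ of error above $\eps$ has empirical error above $3\eps/4$. The learner uses $t_N+v=O((d+\log(1/\delta))/\eps)$ examples.
\end{proof}

\section{Agnostic Learning by Shrinking Lists}\label{sec:agn}

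We first solve a sequential problem in which the points and the menus are known in advance. We then learn the menus and return to independent samples.

\subsection{Sequential Prediction}

A \emph{fractional list} is a finitely supported function $q:Y\to[0,1]$ with $\sum_aq(a)\le\ell$. Its loss on the label $y$ is $1-q(y)$. Convex combinations of fractional lists are fractional lists.

\begin{lemma}\label{lem:online}
In the setting of Theorem~\ref{thm:potential}, suppose $\ln\Phi(V)\le D$ with $D\ge1$. There is a rule that computes a fractional list $q_t$ from $y_1,\dots,y_{t-1}$ such that, for every $y\in Y^n$ and $v\in V$,
\[
\sum_{t=1}^n(1-q_t(y_t))\le|\{t:y_t\ne v_t\text{ or }y_t\notin M_t\}|+(\log_2n+7)\sqrt{3nD\ln(n+1)}.
\]
\end{lemma}

The idea is as follows. Lists of size $\ell/(1-\gamma)$ that track $v$ can be described by $D/\gamma$ update times. Given such lists, scaling them down to size $\ell$ costs only $\gamma$ per round. So the choice of the next, shorter lists is a problem with small losses, and its regret is about $\sqrt{\gamma n\cdot D/\gamma}$ at every scale. Experts described by update times come from~\cite{BPS,HMRST}, and trees of exponential weights algorithms come from~\cite{CL}.

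We use the following bound of Freund and Schapire~\cite{FS}. Suppose there are $K$ experts with losses in $[0,1]$, and the best has total loss $L^*$. The weighted average loss of exponential weights with rate $\eta>0$ totals at most
\begin{equation}\label{eq:hedge}
\frac{\eta L^*+\ln K}{1-e^{-\eta}}\le L^*+\eta L^*+\frac{\ln K}\eta+\ln K.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:online}]
Put $E=3D\ln(n+1)$, so $E\ge2D$. The claim is trivial if $E\ge n$. Otherwise let $J=\lceil\log_2\sqrt{n/E}\,\rceil$ and $\gamma_j=2^{-j}$ for $0\le j\le J$.

\emph{The lists.} For $I\subseteq[n]$ let $U^I_t=\{u\in V:u_s=y_s\text{ for all }s\in I\text{ with }s<t\}$. For $1\le j\le J$ define
\[
L_t^{j,I}=\big\{a\in M_t:\ \Phi\big((U^I_t)_{t,a}\big)>(1-\gamma_j)\,\Phi(U^I_t)\big\}.
\]
This list is known before round $t$. By the second item of Theorem~\ref{thm:potential}, $(1-\gamma_j)|L_t^{j,I}|\le\ell$. Let $\mathcal I_j$ be the family of subsets of $[n]$ of size at most $D/\gamma_j$.

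Call round $t$ \emph{good} if $y_t=v_t\in M_t$. Build $I_j^*$ from left to right, inserting $t$ whenever $t$ is good and $y_t\notin L_t^{j,I_j^*}$. Each insertion multiplies $\Phi(U_t^{I_j^*})$ by at most $1-\gamma_j$. The element $v$ is never removed, so the potential stays at least $1$. Therefore $I_j^*\in\mathcal I_j$.

\emph{The tree.} A node of depth $j$ is a tuple $\alpha=(I_1,\dots,I_j)\in\mathcal I_1\times\dots\times\mathcal I_j$, and its children are its extensions by one entry. Its list and its \emph{default prediction} are
\[
L^\alpha_t=M_t\cap L_t^{1,I_1}\cap\dots\cap L_t^{j,I_j}
\qquad\text{and}\qquad(1-\gamma_j)\one_{L^\alpha_t}.
\]
The default prediction is a fractional list, which is zero at the root. A node of depth $J$ makes its default prediction. A node of depth $j<J$ averages its default prediction and the predictions of its children, using exponential weights with rate $\eta=\sqrt{E/n}/\gamma_j$. We output the prediction of the root. By induction from the leaves, the prediction of each node $\alpha$ is supported on $L^\alpha_t$.

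\emph{One step down the tree.} Fix a node $\alpha$ of depth $j<J$. When $y_t\notin L^\alpha_t$, all its experts have loss $1$. Subtract $\one[y_t\notin L^\alpha_t]$ from their losses. This changes neither the normalized weights nor the regret, and the losses stay in $[0,1]$. The default prediction now has total loss at most $\gamma_jn$, so $L^*\le\gamma_jn$. The number of experts satisfies
\[
\ln K\le\ln\big(1+(n+1)^{2D/\gamma_j}\big)\le E/\gamma_j.
\]
By~\eqref{eq:hedge}, the total loss of $\alpha$ exceeds that of any child by at most $2\sqrt{nE}+2^jE$.

\emph{The leaf.} Consider $(I_1^*,\dots,I_J^*)$. Its list contains $y_t$ in every good round outside $\bigcup_jI^*_j$, and this union has at most $2^{J+1}D\le2^JE$ elements. So its loss is at most the number of rounds that are not good, plus $2^JE+2^{-J}n$.

Summing along the path from the root to this leaf, the additive term is at most
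\[
2J\sqrt{nE}+2\cdot2^JE+2^{-J}n\le(2J+5)\sqrt{nE}\le(\log_2n+7)\sqrt{nE}.\qedhere
\]
\end{proof}

\subsection{Learning a Menu}

The next lemma is a variant of the label-space reduction of Cohen et al.~\cite{CEH}. It combines lists only by taking unions, so $\ell$ does not enter the sample size.

\begin{lemma}\label{lem:menu}
There is an absolute constant $C$ such that the following holds if $m\ge2$ and $m\ge C(d\ln^2m+\ln(1/\delta))/\eps$. From $2m$ examples one can construct sets $\mu(x)$ of size at most $\ell m^2$ such that, for each fixed $h\in H$, with probability at least $1-2\delta$,
\[
\Pr[y=h(x)\text{ and }y\notin\mu(x)]\le2\eps.
\]
\end{lemma}

\begin{proof}
Let $\mathcal C$ consist of the functions $g_T$, where $T$ ranges over the $m^{2d}$ tuples of $2d$ examples from the first half of the sample. Put $r=\lfloor\log_2m\rfloor+1$.

Take any nonempty consistent part of the first half and draw $2d+1$ of its examples uniformly with replacement. By Lemma~\ref{lem:loo}, the function trained on the first $2d$ errs on the last with probability below $1/2$. So some member of $\mathcal C$ is correct on at least half of this part. Repeating $r$ times, we find $r$ members whose pointwise union $g^*$ is correct on all examples of the first half that agree with $h$.

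Such a union is specified by $2dr$ indices and is independent of the other examples. So except with probability $m^{2dr}(1-\eps)^{m-2dr}\le\delta$,
\begin{equation}\label{eq:cover}
\Pr[y=h(x)\text{ and }y\notin g^*(x)]\le\eps.
\end{equation}

Now give each member of $\mathcal C$ weight $1$ and go through the second half $(x_t,y_t)_{t\le m}$. In round $t$, let $\mu_t(x)$ be the set of labels $a$ such that the members with $a\in g(x)$ carry at least a $1/m$ fraction of the weight. Then $|\mu_t(x)|\le\ell m$. If $y_t\notin\mu_t(x_t)$, double the weight of every $g$ with $y_t\in g(x_t)$. Output $\mu(x)=\bigcup_t\mu_t(x)$.

Each round multiplies the total weight by at most $1+1/m$, so no member is doubled more than $\log_2(em^{2d})$ times. Let $\xi_t$ indicate that $y_t\in g^*(x_t)\setminus\mu_t(x_t)$. It follows that $\sum_t\xi_t\le Q$, where $Q=r\log_2(em^{2d})$.

Let $p_t$ be the mean of $\xi_t$ given the past. The conditional mean of $2^{-\xi_t}$ is $1-p_t/2\le e^{-p_t/2}$, so $2^{-\sum\xi_t}e^{\sum p_t/2}$ has expectation at most $1$. By Markov's inequality, $\sum_tp_t\le2Q+2\ln(1/\delta)\le\eps m$ except with probability $\delta$. In that case $\Pr[y\in g^*(x)\setminus\mu(x)]\le\min_tp_t\le\eps$. Together with~\eqref{eq:cover}, this proves the lemma.
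\end{proof}

\subsection{From Sequences to Samples}

It remains to assemble the learner. The two-sided martingale argument below is the one from~\cite{ACSZ}, which was adapted to the agnostic setting in~\cite{DKY}.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:agn}]
Fix $h\in H$ with error at most $\opt+\eps$. Construct $\mu$ by Lemma~\ref{lem:menu} and assume that its conclusion holds. Let $c(x,y)$ indicate that $y\ne h(x)$ or $y\notin\mu(x)$. Then $\E\,c\le\opt+3\eps$.

For a multiset $T$ of examples and a point $x$, define a fractional list $f_T(x)$ as follows. Order the points of $T$ together with $x$. Let $V$ be the restriction of $H$ to this sequence, and take the menus from $\mu$. Run the rule of Lemma~\ref{lem:online} until it reaches the position of $x$. Then average its prediction over all orders.

Let $n\ge2$ and apply Theorem~\ref{thm:potential} with $p=m^2$. Averaging Lemma~\ref{lem:online} over the orders, every multiset $T$ of at most $2n$ examples satisfies
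\begin{equation}\label{eq:agnloo}
\sum_{z=(x,y)\in T}\big(1-f_{T-z}(x)(y)-c(z)\big)\le R,
\qquad R=O\Big(\sqrt{n\kappa\ln^3n\,\ln(nm)}\Big).
\end{equation}

Draw fresh examples $z_1,\dots,z_{2n}$. For $n<t\le2n$ put
\[
f_t=f_{\{z_1,\dots,z_{t-1}\}},\qquad\Delta_t=1-f_t(x_t)(y_t)-c(z_t)\in[-1,1].
\]
The multiset of the first $t$ examples and the sequence of later ones determine $\Delta_s$ for $s>t$. Given them, $\Delta_t$ has mean at most $R/n$ by~\eqref{eq:agnloo}. Given $z_1,\dots,z_{t-1}$ instead, $\Delta_t$ has mean $\err(f_t)-\E\,c$, where $\err(f)=\E[1-f(x)(y)]$. Apply the Azuma--Hoeffding inequality once in each direction. Except with probability $2\delta$,
\[
\min_t\err(f_t)\le\frac1n\sum_t\err(f_t)\le\opt+3\eps+\frac Rn+\sqrt{\frac{8\ln(1/\delta)}n}.
\]

Next we round. Given a fractional list $q$, place half-open intervals of lengths $q(a)$ consecutively in $[0,\ell)$, in increasing order of $a$. For $0\le s<n$, select the labels whose intervals meet $s/n+\mathbb Z$. This selects at most $\ell$ labels, and it selects $a$ for at least $nq(a)-1$ values of $s$. Doing this at every $x$ turns $f_t$ into $n$ list functions of average error at most $\err(f_t)+1/n$.

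We now have $n^2$ list functions. Output the one that errs least on $n$ further examples. By Hoeffding's inequality, except with probability $\delta$, its error is within $\sqrt{2\ln(2n^2/\delta)/n}$ of the best.

We may take $m=O((d\Lambda^2+\log(1/\delta))/\eps)$ and $n=O((\kappa\Lambda^4+\log(1/\delta))/\eps^2)$, since then $\ln(nm)=O(\Lambda)$. The output has error $\opt+O(\eps)$ with probability at least $1-5\delta$, and the learner uses $2m+3n$ examples. Rescaling $\eps$ and $\delta$ completes the proof.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

\subsection{The Realizable Bound}

Brukhim et al.~\cite{BCDMY} proved that for every $d$ there is a $1$-pseudo-cube $B$ on $[d]$ of $1$-Natarajan dimension $1$. We replace each of its labels by $\ell$ copies.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:real}]
Let $X=\{0,1,\dots,d\}$. Let $H$ consist of the functions that take a fixed value at $0$ and satisfy $h(i)=(b_i,c_i)$ for $i\in[d]$, where $b\in B$ and $c\in[\ell]^d$. Its $\ell$-DS dimension is at most $d$. Any $\ell+1$ labels have at least two different first entries, so its $\ell$-Natarajan dimension is at most $1$. Choose the target uniformly from $H$. Given its other values, $h(i)$ is uniform on at least $2\ell$ labels. So a learner errs on an unseen point $i\ge1$ with probability at least $1/2$.

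Put mass $8\eps/d$ on each $i\ge1$ and the rest on $0$. If $n\le d/(32\eps)$, then with probability at least $1/2$ at least half of $[d]$ is unseen. Given the sample points, the learner errs on more than a quarter of the unseen part of $[d]$ with probability at least $1/3$. So its error exceeds $\eps$ with probability at least $1/6>\delta$.

Next put mass $2\eps$ on $1$ and the rest on $0$. The error exceeds $\eps$ with probability at least $(1-2\eps)^n/2\ge e^{-4\eps n}/2$. Hence $n\ge\ln(1/(2\delta))/(4\eps)$.
\end{proof}

\subsection{The Agnostic Bound}

Realizable distributions already give the term $d/\eps$. For the other terms we use a class in which a single list has to make many independent choices.

Let $r=\min\{\ell,\lfloor d/k\rfloor\}$, so that $\kappa/2\le kr\le d$. Split $[\ell]$ into $r$ nonempty groups of size at most $2\ell/r$, and let $\pi(j)$ be the group of $j$. Let $X=[k]\times\mathbb N$ and $Y=[\ell]\times\{\pm1\}$. The class $H$ consists of all functions
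\[
h(x)=\big(\phi(x),\ \theta_{i,\pi(\phi(x))}\big)\quad\text{for }x\in\{i\}\times\mathbb N,
\]
where $\phi:X\to[\ell]$ and $\theta\in\{\pm1\}^{k\times r}$ are arbitrary.

\begin{lemma}
This class has $\ell$-DS dimension at most $kr$ and $\ell$-Natarajan dimension at most $k$.
\end{lemma}

\begin{proof}
Fixing some coordinates of a pseudo-cube or a box to values that it attains leaves a pseudo-cube or a box. So it suffices to treat $k=1$.

Suppose $A\times A'$ lies in the projection of $H$ to two points. If both $A$ and $A'$ contain labels from a group $G$, then all these labels have the same sign. Whether or not this happens, $G$ contributes at most $2|G|$ to $|A|+|A'|$. Hence $|A|+|A'|\le2\ell$, and there is no $\ell$-box on two points.

Suppose there is an $\ell$-pseudo-cube on more than $r$ points. Take an element $u$ of it that uses as many groups as possible. Two coordinates of $u$ use the same group. Let $x$ be one of them. The remaining coordinates determine the signs of all groups used by $u$, so these groups allow at most $\ell$ labels at $x$. The line through $u$ in direction $x$ therefore contains an element that uses an additional group. This is a contradiction.
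\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:agn}]
Let $\beta=4\eps\le1/4$. Fix a learner that uses $n$ examples and let $P\to\infty$. Choose $\phi$ and $\theta$ uniformly. Draw $x$ uniformly from $[k]\times[P]$ and give it the label $h(x)$, with the sign flipped with probability $1/2-\beta$. Then $\opt\le1/2-\beta$.

For the output $g$ and a point $x\in\{i\}\times[P]$, put
\[
a(x)=\frac1\ell\sum_{(j,\sigma)\in g(x)}\sigma\,\theta_{i,\pi(j)}\in[-1,1].
\]
Let $\bar a$ be the average of $a(x)$ over $[k]\times[P]$. Given the sample, $g$ and $\theta$, the values of $\phi$ at unseen points are independent and uniform. At such a point, the probability of a correct prediction has mean $|g(x)|/(2\ell)+\beta a(x)\le1/2+\beta a(x)$. By the law of large numbers, with probability $1-o(1)$,
\begin{equation}\label{eq:excess}
\err(g)-\opt\ge\beta(1-\bar a)-o(1).
\end{equation}

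The relative entropy between coins of biases $1/2\pm\beta$ is at most $16\beta^2$. Each entry $\theta_{i,G}$ affects a set of points whose mass has expectation at most $2/(kr)$. Condition on $\phi$ and the other entries of $\theta$, and use the inequalities of Pinsker and Jensen. This gives
\[
\E\,\big|\E[\theta_{i,G}\mid\text{sample}]\big|\le4\beta\sqrt{n/(kr)}.
\]
For each $j$, the signs $\sigma$ with $(j,\sigma)\in g(x)$ sum to $-1$, $0$ or $1$. So $\E\,\bar a$ satisfies the same upper bound. If $n\le kr/(256\beta^2)$, then $\E\,\bar a\le1/4$. Since $\bar a\ge-1$, we have $\bar a<1/2$ with probability at least $1/6$. By~\eqref{eq:excess}, the learner then fails with probability at least $1/6-o(1)>\delta$. Thus $n=\Omega(\kappa/\eps^2)$.

Finally, let all entries of $\theta$ equal a single uniform sign $\theta_0$. Then $\bar a$ is $\theta_0$ times a quantity computed from $g$. By~\eqref{eq:excess}, a successful learner recovers $\theta_0$ with error probability at most $\delta+o(1)$. By the Bretagnolle--Huber inequality, every test has error probability at least $e^{-16\beta^2n}/4$. Hence $n\ge\ln(1/(4\delta))/(16\beta^2)$.
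\end{proof}

\section{Conclusion}

We found the dependence of the sample complexity of list learning on the list size. In terms of the $\ell$-DS dimension there is none, and in terms of the $\ell$-Natarajan dimension it is linear. The agnostic bound came from replacing a count of shattered sets by a sum of dimensions.

\subsection{Open Directions}

We do not know whether the powers of $\Lambda$ in Theorem~\ref{thm:agn} can be removed uniformly in $\ell$. Our bounds also concern the worst class with given dimensions. Particular classes can be easier: on $[\ell+1]^d$, omitting a random label at an unseen point errs with probability only $1/(\ell+1)$. Is there a simple parameter that determines the agnostic sample complexity of each individual class, up to factors independent of $\ell$?

\appendix
\section{Proof of the Leave-One-Out Bound}\label{app}

We prove Lemma~\ref{lem:loo} in our notation. The first step is due to~\cite{HMMS}, and its binary case appears in~\cite{Gur,Smo,MR}. The second step is due to~\cite{Pab}. The third is the standard orientation argument; see~\cite{CP}.

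\emph{Interpolation.} Let $V\subseteq Y^n$ be finite, with $\ell$-DS dimension at most $d$. Let $M_i$ be the set of labels occurring in coordinate $i$. Call an exponent \emph{large} if it is at least $\ell$. If $|S|=d+1$, then $W_S(V)=0$ by Lemma~\ref{lem:W}. This space is the orthogonal complement, among functions on $V|_S$, of the monomials in the variables of $S$ that have at most $d$ large exponents. So these monomials span all functions on $V|_S$. Any monomial with more than $d$ large exponents can therefore be rewritten on $V$ using monomials with fewer large exponents. Hence $\R^V$ has a basis of monomials with at most $d$ large exponents each.

\emph{Density.} Fix $i$. A basis element whose $i$-th exponent is not large restricts to a polynomial of degree below $\ell$ on each line $\lambda$ in direction $i$. The functions with this property form a space of dimension $\sum_\lambda\min\{|\lambda|,\ell\}$. So at least $\sum_\lambda(|\lambda|-\ell)_+$ basis elements have a large $i$-th exponent. Summing over $i$ gives
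\begin{equation}\label{eq:density}
\sum_{\text{lines }\lambda\text{ of }V}(|\lambda|-\ell)_+\le d\,|V|.
\end{equation}

\emph{Orientation.} We claim that each line can keep at most $\ell$ of its elements and discard the others, so that no element is discarded by more than $d$ lines. Form a network with capacity $(|\lambda|-\ell)_+$ from the source to each line $\lambda$, capacity $1$ from each line to each of its elements, and capacity $d$ from each element to the sink. A cut with the elements of $U$ on the source side has capacity at least
\[
d|U|+\sum_\lambda\min\{(|\lambda|-\ell)_+,|\lambda\setminus U|\}
\ge d|U|+\sum_\lambda\big((|\lambda|-\ell)_+-(|\lambda\cap U|-\ell)_+\big).
\]
By~\eqref{eq:density} applied to $U$, this is at least the capacity leaving the source. An integral maximum flow proves the claim. The claim extends to infinite $V$ by compactness.

For each finite multiset of points, fix an ordering and such a choice for the restriction of $H$ to it. Let $T$ be consistent. If $x$ occurs in $T$, let $g_T(x)$ consist of its label. Otherwise the labels in $T$ determine a line in direction $x$ in the restriction to the points of $T$ and $x$. Let $g_T(x)$ consist of the labels at $x$ of the elements that this line keeps. For inconsistent $T$ let $g_T(x)=\emptyset$. Each leave-one-out error on a consistent multiset comes from a different line that discards its label vector, so there are at most $d$ errors. \qed

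\end{document}
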